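\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Charlier polynomials and complex sampling Jacobi matrices]{Asymptotic root distribution for Charlier polynomials with complex parameter and for Jacobi matrices with polynomial sampling functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
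We determine the asymptotic root distribution of Charlier polynomials whose parameter is asymptotic to an arbitrary complex multiple of the degree. Outside the classical range, the roots fill a Jordan arc, to which a straight segment is attached exactly when the ratio lies inside the Szeg\H{o} curve. We then treat the general problem of which this is a model. For almost every pair of complex polynomial sampling functions of a given degree, the eigenvalue distributions of the associated Jacobi matrices converge, and the limit is supported on a connected union of finitely many analytic arcs and points.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns polynomials generated by a three-term recurrence with slowly varying complex coefficients. Their roots are eigenvalues of a non-Hermitian Jacobi matrix and are expected to settle on finitely many curves. We find these curves for Charlier polynomials with any complex parameter, and we confirm the expectation for generic polynomial coefficients.

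The Charlier polynomials and their monic rescalings are
\[
 C_n^{(a)}(x)=\sum_{k=0}^n\binom nk\frac{(-x)_k}{a^k},\qquad p_n(z;a):=a^nC_n^{(-an)}(zn-an-1).
\]
For continuous $\alpha,\beta:[0,1]\to\C$, let $J_n(\alpha,\beta)$ be the symmetric tridiagonal $n\times n$ matrix with diagonal entries $\beta(k/n)$, $1\le k\le n$, and off-diagonal entries $\alpha(k/n)$, $1\le k<n$. The polynomial
\[
 D_n(z):=\det\bigl(z-J_n(\alpha,\beta)\bigr)
\]
depends only on $\beta$ and $q:=\alpha^2$. It equals $p_n(z;a)$ when $\beta(x)=x$ and $q(x)=-ax$.

For real $\alpha$ and $\beta$, and so for $a\le0$, the limiting root distribution is known~\cite{KV}. Blaschke and \v{S}tampach~\cite{BS} found it for $p_n(\,\cdot\,;a)$ with fixed $a>0$, and proposed the case $a_n\to a>0$ as a further problem. Theorem~\ref{t1} covers every convergent complex sequence $a_n$. Since $p_n(z;a)$ is a multiple of $L_n^{(n(z-a-1)-1)}(-an)$, its pointwise asymptotics overlap with those of Laguerre polynomials with complex parameter~\cite{AMMT}. That work, however, describes the roots in $a$ for fixed $z-a$.

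For general complex $\alpha$ and $\beta$, a conjecture of Bourget, Loya and McMillen~\cite{BLM}, as formulated in~\cite[Sec.~4]{BS}, says that the limit exists and that its support is a connected union of finitely many analytic arcs and points. The Lommel polynomials give another solved example~\cite{BSL}. The most general result known to us is due to Shapiro~\cite{Sh}. He restated the conjecture for generic piecewise analytic symbols, and proved convergence to an explicit measure on finitely many arcs when $\alpha$ is a positive constant, $\Im\beta$ is strictly monotone, and $\beta$ has a suitable holomorphic extension. Without monotonicity, his general description is conditional on a hypothesis about the switching of WKB solutions. Theorems~\ref{t2} and~\ref{t3} prove the conjecture for generic polynomials. They allow variable $\alpha$ and assume neither monotonicity nor anything about Stokes lines.

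Section~\ref{s2} states the results and outlines the method. Theorem~\ref{t1} is proved in Section~\ref{s3}. Section~\ref{s4}, which is independent of Section~\ref{s3}, proves Theorems~\ref{t2} and~\ref{t3} and ends with what remains open.

\section{The main results and the method}\label{s2}

\subsection{Main results}

As in~\cite{BS}, we use the function
\[
 f(\xi;z):=(a-z)\log(1+\xi)+\log\xi-a\xi
\]
and its critical points $\xi_\pm=\bigl(1-z\pm\sqrt{(1-z)^2+4a}\,\bigr)/(2a)$. They coalesce at $z_\pm:=1\pm2\ii\sqrt a$. Put
\[
 \rho(z):=\frac{f(\xi_+;z)-f(\xi_-;z)}{2\pi\ii},\qquad \cS:=\{a\in\C:\ |a|<1,\ |ae^{1+a}|<1\}.
\]
Thus $-\cS$ is the interior of the Szeg\H{o} curve~\cite{Sz}. Powers take their principal values.

\begin{thm}\label{t1}
Let $a_n\to a$ in $\C$. The root counting measures of $p_n(\,\cdot\,;a_n)$ converge weakly to a probability measure $\mu$ that depends only on $a$. If $a\notin(-\infty,0]$, the roots accumulate only on $\supp\mu$, and $\mu=\mu_1+\mu_2$ as follows.
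\begin{enumerate}[{\upshape i)}]
\item The support of $\mu_1$ is a Jordan arc joining $z_-$ and $z_+$. It leaves $z_\pm$ in the direction $\mp\ii\sqrt a\,(1\mp\ii/\sqrt a)^{2/3}$. Its interior is analytic except, when $a\in\overline{\cS}$, at one point $z_*$. Continue $\rho$ along the arc from either end point, starting with the value $0$ and stopping at $z_*$ if present. Then $\rho$ is real and strictly monotone, and $\dd\mu_1=|\dd\rho|$.
\item If $a\notin\cS$, then $\mu_2=0$, and $z_*=a$ for $a\in\partial\cS$. If $a\in\cS$, then $z_*$ is the unique solution of $\Re f(\xi_+;z)=\Re f(\xi_-;z)$ in $a+(0,1)$, and $\mu_2$ is the length measure on the horizontal segment $[a,z_*]$. This segment meets the arc only at $z_*$.
\end{enumerate}
\end{thm}

The main theorem of~\cite{BS} is the case $a_n=a>0$. For $a\le0$, $\mu$ is the measure found in~\cite{KV}.

For the general problem we assume:
\begin{enumerate}[(H)]
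\item $q$ and $\beta$ are polynomials, $q$ has no zero in $(0,1]$, and for some $d\ge1$ we have $\deg\beta\le d$, $\deg q\le2d$ and $\deg(\beta^2-4q)=2d$.
\end{enumerate}
Call $z$ \emph{exceptional} if $(z-\beta)^2-4q$ has a multiple zero or shares a zero with $x(x-1)q(x)$. There are finitely many such $z$, since each is a critical value of $\beta\pm2\sqrt q$ or its value at a zero of $x(x-1)q(x)$. For other $z$, let $\Sigma$ be the curve
\[
 \lambda^2-(z-\beta(x))\lambda+q(x)=0
\]
with the points where $\lambda=0$ and $x\ne0$ removed. Let $E$ consist of its four points over $x=0$ and $x=1$. A class $\gamma\in H_1(\Sigma,E;\mathbb Q)$ is \emph{admissible} if $\partial\gamma=(1,\lambda_1)-(0,\lambda_0)$ for two points of $E$. We then set
\[
 \Phi_\gamma(z):=\lambda_1\exp\Bigl(-\int_\gamma x\,\frac{\dd\lambda}{\lambda}\Bigr).
\]
The pair $(q,\beta)$ is \emph{non-resonant} if, for at least one non-exceptional $z$, the numbers $|\Phi_\gamma(z)|$ are pairwise distinct. Write $U_\mu(z):=\int\log|z-\zeta|\,\dd\mu(\zeta)$.

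\begin{thm}\label{t2}
Let $(q,\beta)$ satisfy {\upshape(H)} and be non-resonant.
\begin{enumerate}[{\upshape i)}]
\item For almost every $z$, $D_{n+1}(z)/D_n(z)$ converges to one of the numbers $\Phi_\gamma(z)$.
\item The root counting measures of $D_n$ converge weakly to a probability measure $\mu$ with connected support.
\item Near each non-exceptional point, $U_\mu$ is the maximum of finitely many functions $\log|\Phi_\gamma|$.
\end{enumerate}
\end{thm}

On an arc separating the regions of two classes $\gamma$ and $\gamma'$, part iii) gives $\dd\mu=\frac1{2\pi}|\dd\log(\Phi_\gamma/\Phi_{\gamma'})|$. This is the general form of the formula $\dd\mu_1=|\dd\rho|$.

\begin{thm}\label{t3}
Let $d\ge1$ and $0\le d'\le d$. For Lebesgue almost every pair of complex polynomials $\alpha,\beta$ of degrees $d',d$, Theorem~\ref{t2} applies, and $\supp\mu$ is a connected set formed by finitely many disjoint open analytic arcs and finitely many points.
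\end{thm}

\begin{rem}
Some restriction is necessary. For $q=x(x-\frac12)$ and $\beta=2x-\frac12$, the polynomial $D_n(z)$ is a multiple of $L_n^{(-n/2)}(nz-1)$. For even $n$ it has a root of multiplicity $n/2$ at $1/n$. For odd $n$, the bound $|D_n(1/n)|=\prod_{k=1}^n|\frac kn-\frac12|\ge e^{-Cn}$ rules out a limiting atom at $0$. Hence there is no limit. This is the sensitivity found by Kuijlaars and McLaughlin~\cite{KM}; the short argument is the one used for a pentadiagonal example in~\cite{Sh}.
\end{rem}

\subsection{The method}

Both proofs end with the following lemma.

\begin{lem}\label{pot}
Let $P_n$ be monic of degree $n$, with roots in a fixed disc, and let $\frac1n\log|P_n|\to U$ almost everywhere. Then the root counting measures converge weakly to a probability measure $\mu$ with $U_\mu=U$ almost everywhere. If $U_\mu=\log|\Phi|$ outside $\supp\mu$ and a finite set, with $\Phi$ holomorphic and single-valued, then $\supp\mu$ is connected.
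\end{lem}

\begin{proof}
Along a weakly convergent subsequence the potentials converge in $L^1_{\rm loc}$, so every limit equals $\Delta U/(2\pi)$. A relatively open and closed part of $\supp\mu$ has mass $\frac1{2\pi\ii}\oint\dd\Phi/\Phi$, taken over a surrounding cycle. This is an integer, hence $0$ or $1$.
\end{proof}

For Theorem~\ref{t1} we replace the saddle point contours of~\cite{BS} by Lagrange inversion and Darboux's method~\cite[Chap.~VI]{FS}. The potential is then given by the radius of convergence of an inverse function. Because the support is connected, its local shape determines its global shape.

For Theorem~\ref{t2} we use no integral representation. The steps are these.
\begin{enumerate}[1)]
\item We embed the transfer matrix in a family on which the periods $Z$ of $\log\lambda\,\dd x$ are coordinates.
\item We show that the product of transfer matrices is nearly periodic in $nZ$, and that replacing $n$ by $n+1$ acts as a translation of $nZ$.
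\item Plurisubharmonicity then forces the product to be close to a finite exponential sum.
\item A Poincar\'e--Perron argument selects one term of the sum.
\end{enumerate}
That growth rates should be real parts of periods is a standard expectation of WKB theory; compare~\cite{KNPS}. Step 2) uses Moser's path method and refactorizations like the discrete Schlesinger transformations of~\cite{Bo}. Convexity with integer slopes is reminiscent of Avila's quantized acceleration~\cite{Av}. Step 4) is the following classical fact, in which $|\cdot|$ is the maximum norm.

\begin{lem}\label{perron}
Let $c(n)\in\C^k\setminus\{0\}$ satisfy $c_j(n+1)=\Phi_jc_j(n)+o(|c(n)|)$ with constants $\Phi_j\ne0$. Then $|c(n+1)|/|c(n)|$ tends to one of the numbers $|\Phi_j|$, say $r$, and $c_j(n)=o(|c(n)|)$ whenever $|\Phi_j|\neq r$.
\end{lem}

\begin{proof}
Let $r_n$ be the largest $|\Phi_j|$ among the $j$ with $|c_j(n)|=|c(n)|$. Then
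\[
 r_n-o(1)\le|c(n+1)|/|c(n)|\le r_{n+1}+o(1).
\]
As $r_n$ takes finitely many values, it is eventually non-decreasing, and so eventually equal to some $r$. Finally, $l=\limsup|c_j(n)|/|c(n)|$ satisfies $l=|\Phi_j|\,l/r$.
\end{proof}

\section{The Charlier polynomials}\label{s3}

The roots of $p_n(\,\cdot\,;a_n)$ are bounded because the matrices $J_n$ are. If $a_n\to0$, then $J_n$ is within $o(1)$ of $\operatorname{diag}(k/n)$ in norm. The roots therefore approach $[0,1]$, their moments converge, and $\mu$ is the uniform measure on $[0,1]$. From now on $a\ne0$ and $\sigma:=z-a$.

\subsection{An inverse function}

The generating function~\cite[Sec.~9.14]{KLS} gives
\[
 p_n(z;a)=\frac{n!}{n^n}\frac1{2\pi\ii}\oint\frac{e^{-nf(\xi;z)}}{\xi(1+\xi)}\,\dd\xi
\]
over a small circle about $0$. Let $\xi(w)$ be the local inverse of $w=e^f=\xi e^{-a\xi}(1+\xi)^{-\sigma}$. Let $Q(\xi):=(1+\xi)(1-a\xi)-\sigma\xi$, whose zeros are $\xi_\pm$. Differentiation and a change of variable yield
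\begin{equation}\label{ode}
 w\,\xi'(w)=\frac{\xi(1+\xi)}{Q(\xi)},\qquad \sum_{n\ge0}\frac{n^n}{n!}\,p_n(z;a)\,w^n=\frac1{Q(\xi(w))}.
\end{equation}

Let $\sigma\ne0$. Along each ray from $w=0$, with $\log|w|$ as time, $\xi(w)$ is a trajectory of the vector field in~\eqref{ode}. This field is holomorphic on the sphere except at $\xi_\pm$, and it vanishes at $0$, $-1$ and $\infty$. So the trajectory either continues forever in $\C\setminus\{0,-1\}$ or stops at $\xi_\pm$ in finite time. Different rays give disjoint trajectories. A simple zero of $Q$ has two incoming trajectories and a double zero has three, so at most four rays stop.

Consequently $\xi(w)$ extends injectively to the plane with at most four radial slits. There is at least one slit, since an injective entire function cannot omit $-1$. The \emph{label} $s_j$ of a slit tip $w_j$ is the limit of $\log(1+\xi(w))$ along its ray, starting from the value $0$. The label determines the tip:
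\begin{equation}\label{tip}
 w_j=\xi_je^{-a\xi_j-\sigma s_j},\qquad \xi_j=e^{s_j}-1\in\{\xi_+,\xi_-\}.
\end{equation}
We say that $w_j$ \emph{belongs to} $\xi_j$. Tips of least modulus $r$ are \emph{dominant}, and we put $U(z):=-1-\log r$.

\begin{lem}\label{double}
If two tips of equal modulus belong to the same zero of $Q$, their labels differ by $\pm2\pi\ii$ and $\sigma\in(0,1)$.
\end{lem}

\begin{proof}
The two trajectories form a Jordan curve through $0$, which we orient positively. The labels are different and differ by $\pm\oint\dd\xi/(1+\xi)$, so this integral is $2\pi\ii$. Now~\eqref{tip} gives $\Im\sigma=0$. Along the curve, $\arg\xi$ increases by the interior angle $\theta\in(0,2\pi)$ at $0$. Since $\Im\dd f=0$ on both trajectories, $\theta=\Im\oint\bigl(a+\sigma/(1+\xi)\bigr)\dd\xi=2\pi\sigma$.
\end{proof}

\subsection{The limiting potential}

\begin{lem}\label{stable}
Let $z\notin\{a,z_+,z_-\}$ have dominant tips $w_1,\dots,w_k$, and continue them holomorphically in $(z,a)$ by~\eqref{tip}. For nearby parameters,
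\[
 U=\max_j\bigl(-1-\log|w_j|\bigr),\qquad \partial_z\log w_j=-s_j.
\]
If $k=1$, then $p_n(z;a)=(c(z,a)+o(1))(ew_1)^{-n}$ locally uniformly in $(z,a)$, where $c$ is continuous and has no zeros.
\end{lem}

\begin{proof}
Fix a small $\varepsilon>0$. Rays at angular distance at least $\varepsilon$ from all the $w_j$ continue up to $|w|=re^\varepsilon$. This persists for nearby parameters, by continuous dependence. At $|w|=re^{-\varepsilon}$, the trajectory of any other ray is close to that of some $w_j$ and lies in a fixed chart about $\xi_j$. It cannot leave the chart before $|w|=re^\varepsilon$, because $f$ stays within $O(\varepsilon)$ of the critical value. We call this the \emph{localization argument}; it applies to double zeros as well.

At a simple zero, choose the chart so that $f=\log w_j-\eta^2$. Then exactly one of the nearby rays stops, at $w_j$, and $\xi$ is a holomorphic function of $\sqrt{1-w/w_j}$ with non-zero derivative. So the $w_j$ are the only tips in $|w|\le re^\varepsilon$, and $1/Q(\xi(w))$ has an inverse square root singularity at each. Darboux's method and Stirling's formula give the asymptotics. The derivative follows from $\partial_\xi f(\xi_j;z)=0$.
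\end{proof}

The functions $\log|w_j|$ have distinct gradients, so $k=1$ almost everywhere. There $\frac1n\log|p_n(z;a_n)|\to U(z)$. Lemma~\ref{pot}, with $\Phi=1/(ew_1)$, shows that $\mu$ exists, depends only on $a$, and has connected support $K$. Apart from $a$ and $z_\pm$, the set $K$ consists of the points with $k\ge2$. Near a point with $k=2$ it is the analytic arc $|w_1|=|w_2|$, and
\begin{equation}\label{dens}
 \dd\mu=\frac1{2\pi}\,|\dd\log(w_1/w_2)|=\frac{|s_1-s_2|}{2\pi}\,|\dd z|.
\end{equation}

\subsection{The limiting measure}

Assume $a\notin(-\infty,0]$. Then $\Re\sqrt a>0$, and $z_\pm-a=(1\pm\ii\sqrt a)^2\notin[0,\infty)$. Let $I\subset(0,1)$ be the set of $\sigma$ for which two dominant tips belong to the same zero.

\begin{lem}\label{ends}
Near $z_\pm$, the set $K$ is a single arc, which leaves $z_\pm$ in the direction stated in Theorem~\ref{t1}.
\end{lem}

\begin{proof}
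At $z_\pm$ the polynomial $Q$ has the double zero $\xi_0=\mp\ii/\sqrt a$, and the dominant tip is unique by Lemma~\ref{double}. We have $\partial_z\partial_\xi f=-1/(1+\xi_0)\ne0$. So the cubic normal form~\cite{CFU} gives local coordinates $\eta(\xi,z)$ and $\zeta(z)$ with
\[
 f=c(z)+\eta^3/3-\zeta\eta.
\]
Multiplying $\eta$ by a cube root of unity, we arrange that at $\zeta=0$ the dominant trajectory arrives along $\eta<0$. By localization, $U$ is continuous near $z_\pm$ and $U+1+\Re c=\pm\frac23|\Re\zeta^{3/2}|$. The sign is constant in each of the three sectors where $\Re\zeta^{3/2}\neq0$.

Let $\zeta>0$ be small. A trajectory ending at $\eta=\sqrt\zeta$ has $\Re f<\Re c$ throughout, so it cannot cross the imaginary $\eta$-axis, where $\Re f=\Re c$. Hence the dominant tip belongs to $\eta=-\sqrt\zeta$, and the sign is minus for $|\arg\zeta|<\pi/3$. Subharmonicity forces plus in both adjacent sectors. Thus $U=-1-\Re c-\frac23\Re\zeta^{3/2}$, and $K$ is locally given by $\zeta\le0$.

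At $z=z_\pm$ we have $\partial_\xi f=(\xi/\xi_0-1)^2/(\xi(1+\xi))$. Therefore $\eta\sim(1+\xi_0)^{-1/3}(\xi/\xi_0-1)$ for some cube root, which by localization is continuous in $a$. In the variable $\chi=\xi/\xi_0$ the vector field is $\chi(1+\xi_0\chi)/(1-\chi)^2$. As $a\to\infty$ it tends to a field whose only stopped trajectory from $0$ is the segment $(0,1)$. So the root is the principal one for large $a$, and hence for all $a$, because $1+\xi_0$ is never real. Comparing $\partial_z\partial_\xi f$ gives $\zeta'(z_\pm)=\xi_0(1+\xi_0)^{-2/3}$. The direction of the arc is $-1/\zeta'(z_\pm)$.
\end{proof}

\begin{lem}\label{ata}
If $a\notin\overline\cS$, then $a\notin K$ and no roots accumulate at $a$. If $a\in\cS$, then near $a$ the set $K$ is given by $\sigma\ge0$, and $I$ contains all small $\sigma>0$. If $a\in\partial\cS$, then near $a$ the set $K$ is an arc passing through $a$, and $I$ contains no small $\sigma$.
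\end{lem}

\begin{proof}
For $\sigma=0$, the inverse $\xi^0(w)$ of $\xi e^{-a\xi}$ has one slit, with tip $1/(ea)$. It maps the disc $|w|<1/(e|a|)$ onto $-a^{-1}\cS$, homeomorphically up to the boundary~\cite{Sz}. Away from $\xi=-1$, the vector field depends holomorphically on $\sigma$ near $0$. If $a\notin\overline\cS$, the image of the closed disc avoids $-1$, and the proof of Lemma~\ref{stable} applies with $k=1$.

Let $a\in\overline\cS$. Since $a\ne-1$, the function $\xi^0$ is holomorphic at $w_*=-e^a$, where it equals $-1$. For small $\sigma$, one zero $\xi_*$ of $Q$ satisfies $1+\xi_*=-\sigma/(1+a)+O(\sigma^2)$. Let $N$ be the box $|\log|w/w_*||<\varepsilon$, $|\arg(w/w_*)|<\varepsilon$.

When a ray enters $N$, its trajectory is within $O(\varepsilon)$ of $-1$. While the ray is in $N$, the trajectory cannot cross a fixed small annulus about $-1$, on which the field is bounded. So it can stop only at $\xi_*$. For every small $\sigma\ne0$, some ray does stop in $N$. Otherwise $\xi\to\xi^0$ in $N$ along a sequence, by Vitali's theorem, and $\xi$ would take the value $-1$, by Hurwitz's theorem.

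For $\sigma\notin[0,\infty)$, the tip of least modulus in $N$ is unique by Lemma~\ref{double}, and its label is continuous by localization. This label is thus a branch of $\log(1+\xi_*)$ on a slit disc. By~\eqref{tip}, the value of $-1-\log|w|$ at this tip is
\[
 U_1=\Re\bigl(\sigma\log(-\sigma)+A(\sigma)\bigr),
\]
with $A$ holomorphic at $0$. If $a\in\cS$, all dominant tips lie in $N$. Then $U=U_1$, which proves the second claim.

If $a\in\partial\cS$, the only competitor is the tip near $1/(ea)$. So $U=\max(U_1,U_2)$ with $U_2$ harmonic and $U_1=U_2$ at $\sigma=0$. For $\sigma=\varrho e^{\ii\theta}$ and $\varrho\to0$, the quotient $(U_1-U_2)/(\varrho\log\varrho)$ tends to $\cos\theta$ in $C^1[0,2\pi]$. Hence $U_1=U_2$ on exactly two arcs issuing from $\sigma=0$, and $U_1<U_2$ for small $\sigma>0$.
\end{proof}

\begin{lem}\label{seg}
Either $I$ is empty, or $I=(0,\sigma_*]$, where $\sigma_*$ is the only zero of $g(\sigma):=\Re f(\xi_+;z)-\Re f(\xi_-;z)$ in $(0,1)$. In the second case exactly three arcs of $K$ meet at $a+\sigma_*$.
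\end{lem}

\begin{proof}
For $\sigma\in(0,1)$ the function $\Re f$ is single-valued, and we label $\xi_\pm$ continuously. The numbers $u_\pm=1+\xi_\pm$ solve $au^2-(1+a-\sigma)u-\sigma=0$. If $|u_+|=|u_-|$, then
\[
 0\le\frac{(u_++u_-)^2}{u_+u_-}=-\frac1\sigma\Bigl(\sqrt a+\frac{1-\sigma}{\sqrt a}\Bigr)^2.
\]
This is impossible, as the bracket has positive real part. So $g'=-\log|u_+/u_-|$ never vanishes, and $g$ has at most one zero $\sigma_*$.

By Lemma~\ref{stable}, $I$ is closed in $(0,\infty)$. Two tips whose labels differ by $2\pi\ii$ keep equal moduli for real $\sigma$. Hence a point of $I$ at which all dominant tips belong to one zero is interior to $I$. Any other point of $I$ is $\sigma_*$. There $g$ changes sign, so a zero with two dominant tips produces an interval of $I$ on the side where that zero dominates. As $I$ is bounded, a non-empty $I$ equals $(0,\sigma_*]$, and only one zero has two dominant tips at $\sigma_*$.

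The dominant labels at $\sigma_*$ are therefore $s$, $s+2\pi\ii$ and $s'$, with $\Re s\ne\Re s'$. So $U$ is locally the maximum of three harmonic functions whose gradients are not collinear points, and three arcs meet.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
By Lemmas~\ref{ata} and~\ref{seg}, $I\neq\emptyset$ exactly when $a\in\cS$. In that case put $z_*=a+\sigma_*$. The density on $(a,z_*)$ is $1$ by~\eqref{dens}, and we remove $[a,z_*)$ from $K$. In all cases, what remains is a compact connected one-dimensional manifold with boundary $\{z_+,z_-\}$, that is, a Jordan arc.

On this arc, away from $z_*$ and $z_\pm$, two tips are dominant and they belong to different zeros. Their labels are continuous and coalesce at $z_\pm$. Hence $\log(w_1/w_2)=\pm2\pi\ii\rho$, and~\eqref{dens} gives i). There are no atoms, since $U$ is locally bounded. Lemmas~\ref{stable} and~\ref{ata} show that roots do not accumulate outside $K$.
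\end{proof}

\section{Complex sampling Jacobi matrices}\label{s4}

\subsection{Transfer matrices and a linear equation}

Assume (H), fix $z_0\in\C$, exceptional or not, and write $h=1/n$. Put
\[
 T[P,q]:=\begin{pmatrix}P&-1\\q&0\end{pmatrix},\qquad M_n(T):=T(1)T(1-h)\cdots T(h)T(0).
\]
The three-term recurrence gives $D_n(z)=-M_n(T[z-\beta,q])_{12}$. The \emph{gauge transformation} $T(x)\mapsto g(x)T(x)g(x-h)^{-1}$ replaces $M_n$ by $g(1)M_ng(-h)^{-1}$.

Write $q=c\,x^{m_0}\prod_{j=1}^\ell(x-x_j)^{m_j}$ with distinct $x_j\ne0$. Let $\mathcal P$ be the space of polynomials of degree at most $2d$. For small $t=(t_0,t_1,\dots,t_\ell,p)\in\C^{\ell+1}\times\mathcal P$, set
\[
 P_t:=z_0-\beta+p,\qquad q_t:=c\,x^{m_0}\prod_j(x-x_j-t_j)^{m_j},\qquad T_t:=e^{t_0}T[P_t,q_t].
\]
There is a constant $C_0$ such that $\|T_t\|\le C_0/2$ on $[0,1]$ and
\begin{equation}\label{crude}
 C_0^{-n}\le\|M_n(T_t)\|\le C_0^n.
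\end{equation}
For the lower bound, use $\|T_t(x)^{-1}\|\le Cx^{-m_0}$ and $\prod_{k=1}^n(k/n)\ge e^{-n}$.

We need a bounded substitute for the shift $x\mapsto x-h$. Let $R$ be large and $\nu_j:=\min(j,n)$. For a power series $b=\sum b_jx^j$ define
\begin{gather*}
 \|b\|:=\sum|b_j|R^j,\qquad \|b\|_*:=\sum(1+\nu_j)|b_j|R^j,\\
 \tau x^j:=x^{j-\nu_j}(x-h)^{\nu_j},\qquad\nabla:=(1-\tau)/h.
\end{gather*}
Both norms are submultiplicative. Since $h\nu_j\le1$, the binomial theorem gives
\begin{equation}\label{nabla}
 \|\nabla x^j-\nu_jx^{j-1}\|\le\nu_jR^{j-2}.
\end{equation}
So $\|\nabla b\|\le\|b\|_*$. As $\tau$ does not raise degrees, $1-\tau$ has operator norm at most $2/R$ for both norms. Checking on monomials, we also get
\begin{gather}
 (\tau b)(x)=b(x-h)+O(R^{-n}\|b\|)\quad\text{on }[0,1],\label{grid}\\
 \tau b=b+O(h\|b\|),\quad\nabla b=b'+O(h\|b\|)\quad\text{on }|x|\le R/2.\label{inner}
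\end{gather}

Given $P$, $q$ and $b$, put
\[
 u:=-(1+\tau)^{-1}(P\tau b),\qquad \cL b:=P\nabla u+\nabla(qb)+\tau(q\nabla b),\qquad G:=\begin{pmatrix}u&b\\-q\tau b&-u\end{pmatrix}.
\]
Multiplying out shows that, for $T=T[P,q]$,
\begin{equation}\label{inf}
 GT-T\,\tau G=\begin{pmatrix}h\cL b&0\\0&0\end{pmatrix}.
\end{equation}
We also allow $n=\infty$, with $\tau=1$ and $\nabla=\dd/\dd x$. Then $\cL b=-\frac12y(yb)'$, where $y^2=P^2-4q$. For finite $n$, \eqref{inner} gives
\begin{equation}\label{lim}
 u=-\tfrac12Pb+O(h\|b\|_*),\qquad\cL b=-\tfrac12y(yb)'+O(h\|b\|_*)\quad\text{on }|x|\le R/3.
\end{equation}

\begin{lem}\label{lin}
Fix $R$ large enough. For large $n\le\infty$, and for $(P,q)$ in a $\|\cdot\|_*$-ball of fixed small radius about $(P_0,q_0)$, every $\varphi$ with $\|\varphi\|<\infty$ has a unique decomposition
\[
 \varphi=\cL b+p,\qquad p\in\mathcal P,\quad b(0)=b(1)=0.
\]
Moreover $\|b\|_*+\|p\|\le C\|\varphi\|$, with $C$ independent of $n$, $P$ and $q$.
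\end{lem}

\begin{proof}
First take $(P_0,q_0)$, and write $b=\sum_{j\ge2}b_j(x^j-x)$. Let $\beta_d$ and $q_{2d}$ be the coefficients of $x^d$ in $\beta$ and of $x^{2d}$ in $q$. Use~\eqref{nabla}, the estimate $(1+\tau)^{-1}=\frac12+O(1/R)$, and the fact that $\nabla$ commutes with $\tau$. They give
\begin{gather*}
 \|\cL(x^j-x)-\kappa_jx^{j+2d-1}\|\le C(1+\nu_j)R^{j+2d-2},\\
 \kappa_j:=q_{2d}(\nu_j+\nu_{j+2d})-\tfrac12\beta_d^2\nu_{j+d},
\end{gather*}
with $C$ independent of $j$, $n$ and $R$. Put $\kappa=2q_{2d}-\frac12\beta_d^2$, which is non-zero by (H). Then $\kappa_j=\kappa(j+d)$ if $j+2d\le n$, and $\kappa_j=\kappa n+O(1)$ otherwise. So $|\kappa_j|\asymp1+\nu_j$ for large $n$. The monomials $x^{j+2d-1}$, $j\ge2$, complement $\mathcal P$. Hence $(b,p)\mapsto\cL b+p$ is a relative $O(1/R)$ perturbation of a diagonal isomorphism. Finally, $\cL$ is continuous in $(P,q)$ for $\|\cdot\|_*$, uniformly in $n$.
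\end{proof}

Fix such an $R>2C_0^2$, so large that $[0,1]$ and all zeros of $q$ and of $P_0^2-4q$ lie in $|x|<R/4$. Then restrict $t$ to a small ball $\mathcal B$ about $0$. In particular, $P_t^2-4q_t$ has exactly $2d$ zeros in $|x|\le4R$, all of them in $|x|<R/4$.

We write $M\simeq M'$ for $\|M-M'\|=O(h\|M'\|)$. An error $O(R^{-n})$ in each factor changes a product $M_n$ by $O(nC_0^nR^{-n})$. By~\eqref{crude} and the choice of $R$, this is negligible for $\simeq$.

\subsection{Periods as coordinates}

Call $t\in\mathcal B$ \emph{regular} if these $2d$ zeros are simple and are not zeros of $x(x-1)q_t$. For such $t$, define $\Sigma$ and $E$ as before from the curve $\det(\lambda-T_t(x))=0$ over $|x|<4R$. The rank of $H_1(\Sigma,E)$ is $r:=(2d-1)+\ell+3$, which equals $\dim\mathcal B$. Define the period vector $Z(T_t)\in H^1(\Sigma,E;\C)$ by
\[
 \langle\gamma,Z\rangle:=\bigl[x\log\lambda\bigr]_{\partial\gamma}-\int_\gamma x\,\frac{\dd\lambda}\lambda.
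\]
Here $x\log\lambda:=0$ over $x=0$, and we fix local branches of $\log\lambda$ over $x=1$. Note that $e^{\langle\gamma,Z\rangle}=\Phi_\gamma$ for admissible $\gamma$.

The same formula defines $Z(T)$ for a holomorphic matrix function $T$ close to $T_t$ on $|x|\le R/3$ whose determinant is that of a nearby member of the family. The vector $Z(T)$ depends only on $\tr T$ and $\det T$. Its first variation is the class of $\omega=\dot\lambda\,\dd x/\lambda$. Within the family,
\begin{equation}\label{omega}
 \omega=\Bigl(\dot t_0+\frac{\dot q}{2q}+\frac{\dot P-P\dot q/(2q)}{y}\Bigr)\dd x,\qquad \lambda=e^{t_0}\frac{P+y}2.
\end{equation}
This form is holomorphic on $\Sigma$. At the $j$th puncture it has at most a simple pole, with residue $-m_j\dot t_j$.

\begin{lem}\label{coord}
In any integral homology basis, $|\det(\partial Z/\partial t)|\ge c\,|y(0)y(1)|$ at all regular $t\in\mathcal B$, with $c>0$. In particular, $Z$ is a local coordinate system.
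\end{lem}

\begin{proof}
Take a basis formed by the $\ell$ loops about the punctures, $2d-1$ further closed cycles, two paths joining the points over $0$ and over $1$ respectively, and one path from $x=0$ to $x=1$. The Jacobian is block triangular. The variables $t_1,\dots,t_\ell$ and $t_0$ contribute constant non-zero factors, through the loops and the last path. What remains is the determinant of the periods of $x^k\dd x/y$, $0\le k\le2d$, over the other $2d+1$ classes.

By Lemma~\ref{lin} with $n=\infty$, any form $\varphi\,\dd x/y$ has the same periods as some $p\,\dd x/y$ with $\|p\|\le C\|\varphi\|$. It therefore suffices to find $2d+1$ forms with bounded $\|\varphi\|$ and a large enough determinant. Let $\tilde y^2$ be the monic polynomial whose roots are the $2d$ branch points. Take $\dd y$, $\dd(xy)$ and $x^k\dd x/\tilde y$, $0\le k\le2d-2$.

The first two forms vanish on closed cycles and contribute $4|y(0)y(1)|$. The rest contribute a non-zero constant. Indeed, for real branch points $e_1<\dots<e_{2d}$, the Dixon--Anderson integral~\cite{FW} with all parameters $\frac12$ reads
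\[
 \det\Bigl(\int_{e_j}^{e_{j+1}}\frac{x^{k-1}\dd x}{|\tilde y|}\Bigr)_{j,k=1}^{2d-1}=\frac{\pi^d}{(d-1)!},
\]
and analytic continuation covers complex branch points.
\end{proof}

In such a chart we write $\cM_n(Z):=M_n(T_t)$.

\subsection{Approximate symmetries}

All estimates in this subsection are locally uniform in the regular point $t$.

\begin{prop}\label{red}
Let $T$ be holomorphic on $|x|\le3R$, with $T=T_t+O(h)$ and $\det T=\det T_t$. Then $M_n(T)\simeq\cM_n(Z')$ for some $Z'=Z(T)+O(h^2)$.
\end{prop}

\begin{proof}
We factor out $e^{t_0}$ and first restore the shape $T[P,q_t]$. Write $T_{12}=-e^{k}$; then $k$ and $T_{22}$ are $O(h)$. The gauge $\left(\begin{smallmatrix}1&0\\T_{22}e^{-k}&1\end{smallmatrix}\right)$ transforms $T$ into
\[
 \begin{pmatrix}A&-e^k\\q_te^{-k}&0\end{pmatrix},\qquad A=\tr T+O(h^2)\ \text{ on }|x|\le2R.
\]
Put $l=(1+\tau)^{-1}k$, so that $\|l\|_*=O(h)$. By~\eqref{grid}, the gauge $\operatorname{diag}(e^{-l},e^l)$ gives $T[P,q_t]+O(R^{-n})$ on $[0,1]$, where $P=Ae^{\tau l-l}$. We have $\|P-\tr T\|=O(h^2)$ and $\|P-P_t\|_*=O(h)$. Both gauges are $1+O(h)$. So it is enough to treat $T[P,q_t]$.

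Let $\varphi=P-P_t$ and consider the path
\[
 P^\theta=P_t+(1-\theta)\varphi+p(\theta),\qquad0\le\theta\le1,\quad p(\theta)\in\mathcal P,\quad p(0)=0.
\]
We require $\partial_\theta P^\theta=h\cL b$ with $b(0)=b(1)=0$, where $\cL$ is formed with $(P^\theta,q_t)$. This means $\varphi=p'(\theta)-h\cL b$. By Lemma~\ref{lin} it is a smooth differential equation for $p$, with $p'=O(h)$ and $\|b\|_*=O(1)$. The solution exists on $[0,1]$, and $T[P^1,q_t]$ belongs to the family.

By~\eqref{inf} and~\eqref{grid}, the derivative of $M=M_n(T[P^\theta,q_t])$ telescopes:
\[
 \partial_\theta M=G(1)M-MG(-h)+O(nC_0^nR^{-n}).
\]
Since $b(0)=b(1)=0$, \eqref{inner} and~\eqref{lim} show that $G(1)$ and $G(-h)$ are $O(h)$. So $M|_{\theta=0}\simeq M|_{\theta=1}$. Also, by~\eqref{lim},
\[
 \partial_\theta\langle\gamma,Z\rangle=h\int_\gamma\frac{\cL b}y\,\dd x=-\frac h2\,[yb]_{\partial\gamma}+O(h^2)=O(h^2).\qedhere
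\]
\end{proof}

\begin{prop}\label{sym}
\begin{enumerate}[{\upshape i)}]
\item Let $v\in H^1(\Sigma,E;\C)$ take values in $2\pi\ii\Z$ on closed integral cycles, and the value $0$ or $2\pi\ii m_j$ on the $j$th loop. Let $\omega$ be the form~\eqref{omega} of class $v$, and let $\psi=\exp\int\omega$ and $g=\psi(T_t)$. Then, for some $Z^\pm=Z\pm hv+O(h^2)$,
\[
 \cM_n(Z^\pm)\simeq g(1)^{\pm1}\cM_n(Z)\,g(0)^{\mp1}.
\]
\item Let $V$ be the class of $-x\,\dd\lambda/\lambda$. Then $\cM_{n+1}(Z)\simeq T_t(1)\cM_n(Z')$ for some $Z'=Z+hV+O(h^2)$.
\end{enumerate}
\end{prop}

\begin{proof}
i) Let $\dot t$ be the tangent vector that gives $\omega$. Then $\dot t_j\in\{0,-1\}$ for $j\ge1$. Both $\psi$ and $\lambda/\psi$ are single-valued and extend holomorphically to the punctures. Because the branch points are simple, any such function is $\psi_0(x)+\psi_1(x)\lambda$ with holomorphic coefficients, and substituting $T_t$ for $\lambda$ makes sense. Thus $g$ and $T_tg^{-1}$ are holomorphic, and $g$ is invertible near $[0,1]$. It follows that
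\[
 T^+(x):=g(x+h)T_t(x)g(x)^{-1},\qquad T^-(x):=g(x)^{-1}T_t(x)g(x-h)
\]
are holomorphic and equal $T_t+O(h)$ on $|x|\le3R$.

Summing~\eqref{omega} over the two sheets gives $\det g=Ce^{2\dot t_0x}\prod_j(x-x_j-t_j)^{-m_j\dot t_j}$. Hence $\det T^\pm=\det T_{t\pm h\dot t}$ exactly. In an eigenbasis of $T_t$ we find $\tr(g'T_tg^{-1})=\sum\lambda\psi'/\psi=\sum\dot\lambda$, with sums over the sheets. So $\tr T^\pm=\tr T_{t\pm h\dot t}+O(h^2)$, and $Z(T^\pm)=Z\pm hv+O(h^2)$. Finally,
\[
 M_n(T^+)=g(1+h)M_n(T_t)g(0)^{-1},\qquad M_n(T^-)=g(1)^{-1}M_n(T_t)g(-h).
\]
Apply Proposition~\ref{red} to $T^\pm$.

ii) We have $M_{n+1}(T_t)=T_t(1)M_n(T)$ with $T(x)=T_t(\frac n{n+1}x)$. This rescaling changes the leading coefficient and the non-zero roots of the determinant by $O(h)$. So $\det T=\det T_{t'}$ for some $t'=t+O(h)$. The variation of $\lambda$ is $-x\,\partial_x\lambda$, so $Z(T)=Z+hV+O(h^2)$. Apply Proposition~\ref{red} again.
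\end{proof}

\subsection{The limiting potential}

Let $\Gamma$ be the lattice generated by $H_1(\Sigma,E;\Z)$ and the classes $(j\text{th loop})/m_j$. Take the basis from Lemma~\ref{coord}, with the $j$th loop divided by $m_j$, and identify $\Gamma=\Z^r$ and $Z\in\C^r$. Proposition~\ref{sym}\,i) applies to $2\pi\ii$ times any coordinate vector, with $\psi=1$ on $E$. For these $v$,
\begin{equation}\label{per}
 \cM_n(Z^\pm)\simeq\cM_n(Z).
\end{equation}
For admissible $\gamma$, let $B_\gamma$ be the product of a right $\lambda_1$-eigenvector of $T_t(1)$ and a left $\lambda_0$-eigenvector of $T_t(0)$. The right and left eigenvectors of $T[P,q]$ are $(1,P-\lambda)^\top$ and $(\lambda,-1)$, so $(B_\gamma)_{12}\ne0$.

\begin{prop}\label{growth}
Each regular point has a neighbourhood, a finite set $\Gamma_0\subset\Gamma$ of admissible classes, and a subset $\Gamma_1\subset\Gamma_0$ with the following property. Suppose that $Z$ lies in the neighbourhood and the numbers $\Re\langle\gamma,Z\rangle$, $\gamma\in\Gamma_0$, are distinct. Let $\gamma$ attain $\phi:=\max_{\Gamma_1}\Re\langle\,\cdot\,,Z\rangle$. Then there are scalars $c_n$ with
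\[
 \cM_n(Z)=c_n\bigl(B_\gamma+o(1)\bigr),\qquad c_{n+1}/c_n\to e^{\langle\gamma,Z\rangle}.
\]
\end{prop}

\begin{proof}
\textbf{Step 1: a Lipschitz majorant.} Let $Z_0$ be the period vector of the given point. For $X,Y\in\R^r$ of length at most $2\varepsilon$, put $L_n(X+\ii Y)=h\log\|\cM_n(Z_0+X+\ii Y)\|$. This function is plurisubharmonic, and $|L_n|\le\log C_0$. Choose $A$ with $A\varepsilon^2>8\log C_0$, and set
\[
 \phi_n(X):=\max_{|Y|\le\varepsilon}\bigl(L_n(X+\ii Y)-A|Y|^2\bigr).
\]
Only $|Y|<\varepsilon/2$ can compete in the maximum. The function $L_n+A(|X|^2-|Y|^2)$ is plurisubharmonic, and so is the maximum of its translates by $\ii Y'$, $|Y'|\le3\varepsilon/4$. For $|Y|<\varepsilon/4$ this maximum equals $\phi_n(X)+A|X|^2$, which is therefore convex. These convex functions are uniformly bounded, so the $\phi_n$ are uniformly Lipschitz on $|X|\le\varepsilon$.

Applying~\eqref{per} $O(n)$ times moves $X+\ii Y$ to within $O(h)$ of any prescribed $X+\ii Y'$. It changes $\|\cM_n\|$ by a bounded factor. Taking $Y'=0$ shows that
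\begin{equation}\label{upper}
 L_n(X+\ii Y)\le\phi_n(X)+Ch\qquad(|X|,|Y|\le\varepsilon/2).
\end{equation}
Starting instead from a maximizer, we find a point within $Ch$ of $X+\ii Y$ at which $L_n\ge\phi_n(X)-Ch$.

\textbf{Step 2: exponential sums.} Fix $Z=Z_0+X+\ii Y$ with $|X|,|Y|<\varepsilon/2$. Put $F_n(s)=\cM_n(Z+hs)$ and $N_n=e^{n\phi_n(X)}$. By Step 1, the functions $F_n/N_n$ form a normal family on $\C^r$. Every limit $F$ is non-zero and satisfies $\|F(s)\|\le Ce^{C|s|}$. By~\eqref{per}, it is $2\pi\ii\Z^r$-periodic. Therefore $F(s)=\sum C_\gamma e^{\langle\gamma,s\rangle}$, where $\gamma$ runs over a finite subset of $\Gamma$ independent of $Z$.

Let $\chi:E\to\C$ be arbitrary. Apply Proposition~\ref{sym}\,i) with $\langle\gamma,v\rangle=\chi(\partial\gamma)$ and $\psi|_E=e^\chi$. In the limit it gives
\[
 e^{\chi(\partial\gamma)}C_\gamma=g(1)\,C_\gamma\,g(0)^{-1}.
\]
In eigenbases of $T_t(1)$ and $T_t(0)$, the right side multiplies the $(\lambda_1,\lambda_0)$ entry by $e^{\chi(1,\lambda_1)-\chi(0,\lambda_0)}$. So $C_\gamma=0$ unless $\gamma$ is admissible, and then $C_\gamma$ is a multiple of $B_\gamma$. Let $\Gamma_0$ be the admissible part of the finite set. Projecting $F_n$ orthogonally in $L^2$ of the unit ball, we obtain
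\begin{equation}\label{sum}
 F_n(s)=\sum_{\gamma\in\Gamma_0}c_\gamma(n)B_\gamma e^{\langle\gamma,s\rangle}+o(N_n),\qquad|c(n)|\asymp N_n,
\end{equation}
locally uniformly in $s$.

\textbf{Step 3: selection of one term.} Proposition~\ref{sym}\,ii) gives $F_{n+1}(s)=T_t(1)F_n(s+V)+o(N_n)$. We have $T_t(1)B_\gamma=\lambda_1B_\gamma$ and $\lambda_1e^{\langle\gamma,V\rangle}=e^{\langle\gamma,Z\rangle}$. Hence
\[
 c_\gamma(n+1)=e^{\langle\gamma,Z\rangle}c_\gamma(n)+o(|c(n)|).
\]
By Lemma~\ref{perron}, $\phi_n(X)$ tends to a limit $\phi(X)$, which is one of the numbers $\Re\langle\gamma,Z\rangle$, $\gamma\in\Gamma_0$. The function $\phi$ is continuous, hence piecewise affine. Since $\phi+A|X|^2$ is convex, so is $\phi$. It is thus the maximum of its affine pieces, and these define $\Gamma_1$. When the real parts are distinct, Lemma~\ref{perron} leaves a single term in~\eqref{sum}. Put $s=0$.
\end{proof}

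In particular, $\phi$ is the almost everywhere limit of $h\log\|M_n(T_t)\|$. So it is a well-defined continuous function on the regular part of $\mathcal B$. It is locally a convex function of $\Re Z$, and $|\phi|\le\log C_0$.

\begin{proof}[Proof of Theorem~\ref{t2}]
Let $z_0$ be non-exceptional, and restrict Proposition~\ref{growth} to $T_t=T[z-\beta,q]$. By non-resonance and analytic continuation, the harmonic functions $\log|\Phi_\gamma|$ are pairwise different. Their values are then distinct for almost every $z$. This proves i), and shows that $\frac1n\log|D_n|\to\max_{\Gamma_1}\log|\Phi_\gamma|$ almost everywhere near $z_0$. Lemma~\ref{pot} gives $\mu$. Two subharmonic functions that agree almost everywhere are equal, which gives iii).

Near a non-exceptional point outside $\supp\mu$, the maximum principle shows that a single class attains the maximum. By i), the corresponding functions $\Phi_\gamma$ agree on overlaps. They form the function $\Phi$ of Lemma~\ref{pot}, so the support is connected.
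\end{proof}

\subsection{Generic sampling functions}

Let $q=\alpha^2$ with $\alpha,\beta$ as in Theorem~\ref{t3}. An open set of pairs of full measure satisfies (H) together with:
\begin{enumerate}[(G)]
\item $\alpha$ has simple zeros, none of them in $[0,1]$. Each of $\beta'\pm2\alpha'$ has simple zeros, none of them a zero of $x(x-1)\alpha$.
\end{enumerate}
Theorem~\ref{t3} follows from Theorem~\ref{t2} and the next two lemmas.

\begin{lem}
Almost every pair is non-resonant.
\end{lem}

\begin{proof}
Work in a small ball of pairs satisfying (H) and (G) for which $z=0$ is non-exceptional. There are countably many classes. So it suffices to show that $|\Phi_\gamma(0)|\equiv|\Phi_{\gamma'}(0)|$ on the ball forces $\delta:=\gamma-\gamma'=0$. In that case $\langle\delta,Z\rangle$ is constant, and $\int_\delta\dot\lambda\,\dd x/\lambda=0$ for every variation of $(\alpha,\beta)$.

Translating $x$ gives $\int_\delta\dd\lambda/\lambda=0$, whence $|\lambda_1/\lambda_1'|=|\lambda_0/\lambda_0'|$. As $\beta(0)$ and $\beta(1)$ vary independently, $\lambda_1=\lambda_1'$ and $\lambda_0=\lambda_0'$. So $\delta$ is closed.

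Varying $\beta$ gives $\int_\delta x^k\dd x/y=0$ for $k\le d-1$. The forms with $k\le d-2$ span the holomorphic differentials of the compactified curve, so the rational class $\delta$ vanishes on that curve. Thus $\delta$ is a combination of loops about the punctures and about one of the two points at infinity. The form with $k=d-1$ eliminates the last loop. Moving the zeros of $\alpha$ one at a time eliminates the others.
\end{proof}

\begin{lem}
For a non-resonant pair satisfying {\upshape(H)} and {\upshape(G)}, $\supp\mu$ is a finite disjoint union of open analytic arcs and points.
\end{lem}

\begin{proof}
The task is to bound the classes that occur near an exceptional point $z_0$. By (G), each degenerate zero $\hat x_i$ of $(z_0-\beta-2\alpha)(z_0-\beta+2\alpha)$ is of one of three types:
\begin{enumerate}[(a)]
\item a simple zero at $0$ or $1$;
\item a double zero of one factor;
\item a simple zero of each factor and of $\alpha$.
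\end{enumerate}
Each degeneration persists on a smooth hypersurface $w_i(t)=0$, and near $0$ all other $t$ are regular. On $\mathcal P$, the differential $\dd w_i$ is a non-zero multiple of evaluation at $\hat x_i$. So the $\dd w_i$ are independent.

In case (a), let $\delta_i$ be the short path joining the two points over $\hat x_i$, and use a branch of $\log\lambda$ that is continuous along it. If $e$ is the nearby branch point, its period is $\int_e^{\hat x_i}\log(\lambda_+/\lambda_-)\,\dd x$, which is $(\hat x_i-e)^{3/2}$ times a holomorphic unit. In cases (b) and (c), let $\delta_i$ be the difference of the two lifts of a small circle about $\hat x_i$. Its period $\oint\log(\lambda_+/\lambda_-)\,\dd x$ is holomorphic in $t$. It vanishes on the hypersurface, where $\lambda_+/\lambda_-$ is holomorphic and non-zero inside the circle. Its $z$-derivative is $2\oint\dd x/y\ne0$. We may therefore normalize $w_i$ so that $\langle\delta_i,Z\rangle$ equals $w_i^{3/2}$ in case (a) and $w_i$ otherwise.

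A circuit about $w_i=0$ changes every class by a multiple of $\delta_i$. In case (a) it exchanges two points of $E$ and reverses $\delta_i$. In the other cases it acts by Dehn twists about lifts of the circle and fixes $\delta_i$. These monodromies commute. Complete the $\delta_i$ to a rational basis by classes $\gamma_j$ invariant under those of type (a). Then
\[
 \langle\gamma_j,Z\rangle=H_j(t)+\sum_{\text{types (b), (c)}}k_{ji}\,w_i\log w_i,
\]
with constants $k_{ji}$ and single-valued $H_j$. When the $\arg w_i$ are bounded, $\gamma_j$ is represented by paths of bounded length on which $\log\lambda=O(\sum\log(1/|w_i|))$. So the $H_j$ extend holomorphically across the hypersurfaces. Since $|y(0)y(1)|\asymp\prod_{\text{type (a)}}|w_i|^{1/2}$, Lemma~\ref{coord} shows that $(w_i,H_j)$ are coordinates at $t=0$.

Take $t$ close to $0$, with the $\arg w_i$ bounded and all $\langle\delta_i,Z\rangle$ non-real. Let $\mathbf e$ be a real unit vector. Solving first for the $w_i$ and then for the $H_j$ lifts the segment $Z+\theta\mathbf e$, $|\theta|\le\varepsilon$, to a path of regular points of $\mathcal B$. Here $\varepsilon>0$ does not depend on $t$ or $\mathbf e$. Along the path, $\phi$ is convex and bounded by $\log C_0$. So if $\phi=\Re\langle\gamma,Z\rangle$ near $t$, then $|\langle\gamma,\mathbf e\rangle|\le2\varepsilon^{-1}\log C_0$. Such points $t$ are dense and $\Gamma$ is a lattice. It follows that, in a slit disc about $z_0$, the continuous function $U_\mu$ takes its values among finitely many functions $\log|\Phi_\gamma|$.

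Each of these is the real part of a polynomial in $\sqrt{z-z_0}$ and $\log(z-z_0)$ with coefficients holomorphic at $z_0$. So each is definable in $\R_{\rm an,exp}$. By van den Dries and Miller~\cite{DM}, this structure is o-minimal and has analytic cell decomposition. Split the slit disc into finitely many connected cells on which all differences of our functions have constant sign. On each cell $U_\mu$ equals one of the functions, so $U_\mu$ is definable near $z_0$. The same holds near non-exceptional points, by Theorem~\ref{t2}\,iii). The compact set $\supp\mu$ consists of the points near which $U_\mu$ is not $C^2$. It is therefore definable, and it has empty interior. Its analytic cells are points and open arcs.
\end{proof}

\subsection{Concluding remarks}

\begin{enumerate}[1.]
\item The midpoint sampling of~\cite{Sh} replaces $\beta(x)$ and $q(x)$ by $\beta(x-h)$ and $q(x-h/2)$. If $q(0)\ne0$, this stays in our family and shifts $Z$ by $hs_0+O(h^2)$ for some $s_0$. Evaluating~\eqref{sum} at $s_0+o(1)$ gives the same limit $\mu$. So Theorem~\ref{t3} also proves parts (a) and (b) of \cite[Conj.~1.2]{Sh} for the generic symmetric tridiagonal polynomial symbols considered here.
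\item Theorem~\ref{t2} does not say which classes occur in the maximum. Theorem~\ref{t1} determines the limit completely for the Charlier family, and~\cite{Sh} does so for monotone potentials, including non-polynomial ones. We have no general rule.
\item We have not treated resonant pairs, non-polynomial sampling functions, or matrices with more than three diagonals. Polynomial coefficients are used in Lemma~\ref{lin} and in the freedom to take $R$ large.
\end{enumerate}

\end{document}
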